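\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\env}{\boldsymbol{\eta}}
\newcommand{\tv}{d_{\mathrm{TV}}}
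\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

\title[Random box-like self-affine sets with overlaps]{The box-counting dimension of random box-like self-affine sets with arbitrary overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the box-counting dimension of a $1$-variable random box-like self-affine carpet exists almost surely, with no assumption on the overlaps. It is determined by a pressure formed from the modified singular value function and disjoint families of cylinders. This removes the open rectangle condition from a theorem of Troscheit. It also shows that every planar self-affine set with diagonal and anti-diagonal linear parts has a box-counting dimension. We further prove existence for separated diagonal systems in $\R^3$. By examples of Banaji, neither result extends to a higher ambient dimension.
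\end{abstract}

\maketitle

\section{Introduction}

The box-counting dimension of a self-similar set exists however its pieces overlap, see Falconer~\cite{Falconer89}. The same was long conjectured for self-affine sets, but Banaji~\cite{Banaji} has recently found a counterexample with diagonal linear parts in $\R^3$. He asks whether the conjecture holds in the plane, and whether it holds in $\R^3$ under the strong separation condition \cite[Questions 1.4 and 1.5]{Banaji}. In this paper we answer the first question for box-like systems and the second for diagonal systems. We work throughout with random sets, of which the deterministic ones are a special case.

Self-affine carpets were introduced by Bedford~\cite{Bedford} and McMullen~\cite{McMullen}. Their box-counting formula was extended to larger classes by Lalley and Gatzouras~\cite{LG}, Feng and Wang~\cite{FW}, Bara\'nski~\cite{Baranski} and Fraser~\cite{Fraser}. Fraser's \emph{box-like} sets allow any diagonal or anti-diagonal linear parts. Following work of Gui and Li~\cite{GuiLi} on random Bedford--McMullen carpets, Troscheit~\cite{Troscheit} found the almost sure box-counting dimension of random box-like sets. All these results require the first level rectangles to have disjoint interiors.

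Overlapping carpets have been treated under other hypotheses. Fraser and Shmerkin~\cite{FS} and Pardo-Sim\'on~\cite{Pardo} consider grid-like systems with typical translations. B\'ar\'any and David~\cite{BD} assume a weak separation condition for both coordinate projections, and Kirat~\cite{Kirat} assumes integer data. Rapaport~\cite{Rapaport} determines the dimension of diagonal self-affine sets whose coordinate systems have no exact overlaps. Away from carpets, B\'ar\'any, K\"aenm\"aki and Kolossv\'ary~\cite{BKK} prove existence without separation for strongly irreducible planar sets of upper box-counting dimension at most one.

Our main result, Theorem~\ref{thm:main}, assumes nothing about a $1$-variable random carpet except that it is box-like. The difficulty is the following. Many long thin cylinders may lie almost on top of each other, with slightly different positions along their long side. Their union can then need far more boxes than any one of them. An effect of this kind, occurring at some scales but not at others, drives Banaji's example. In the plane it cannot matter if the projection onto the long side has dimension one. If that dimension is less than one, we show that the cylinders can be pulled apart at a subexponential cost. We first separate them as functions of the parameters of the system (Proposition~\ref{prop:colour}). We then recover geometric separation in longer words (Proposition~\ref{prop:real}).

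The second step needs a random version of the exact overlaps theorem, which was proved for self-similar measures on the line by OpenAI~\cite{OpenAI} and by Kittle and Kogler~\cite{KK}. The idea of producing many close pairs from a bound on iterated sumsets is taken from~\cite{OpenAI}. Our Lemma~\ref{lma:sumset} is a version of \cite[Lemma 3.2]{OpenAI} and \cite[Theorem 3.4]{Rapaport}, for which we give a short proof. Both steps rest on Proposition~\ref{prop:switch}. This is an entropy growth statement in the spirit of Hochman~\cite{Hochman} and Hochman and Shmerkin~\cite{HS}, but for dependent digits with values in a Hilbert space. Passing from large fibres to a stationary process goes back to Furstenberg~\cite{Furstenberg}. Related results under exponential separation are due to Shmerkin~\cite{Shmerkin} and Jordan and Rapaport~\cite{JR}.

We do not treat the random recursive ($\infty$-variable) model of~\cite{Troscheit} with overlaps, and Banaji's questions remain open for general linear parts.

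Section~\ref{sec:notation} fixes notation. The results for carpets are stated in Section~\ref{sec:carpets} and the result in $\R^3$ in Section~\ref{sec:sponges}. Section~\ref{sec:examples} gives two examples and Section~\ref{sec:proofs} contains the proofs.

\section{Notation and basic definitions}\label{sec:notation}

For a bounded set $F$, let $N_\delta(F)$ be the least number of sets of diameter at most $\delta$ that cover $F$. The upper and lower limits of $\log N_\delta(F)/\log(1/\delta)$ as $\delta\to0$ are denoted by $\overline\dim_BF$ and $\underline\dim_BF$. When they agree we write $\dim_BF$.

\subsection{Random iterated function systems}
Let $\Delta=[0,1]^2$ and let $\Lambda$ be a finite set. For $i\in\Lambda$, let $\II_i$ be a non-empty finite list of affine maps $f(x)=Ax+t$ with $f(\Delta)\subseteq\Delta$. Let $\mathbf p=(p_i)_{i\in\Lambda}$ be a probability vector with positive entries.

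\begin{defn}
The random iterated function system (RIFS) $(\II,\mathbf p)$ is \emph{box-like} if every matrix $A$ is invertible, diagonal or anti-diagonal, and has entries of modulus less than one. It satisfies the \emph{uniform open rectangle condition} (UORC) if, within each $\II_i$, the images of the open unit square are pairwise disjoint.
\end{defn}

We write $a_-$ and $a_+$ for the least and greatest modulus of a non-zero matrix entry. The space $\Omega=\Lambda^\N$ carries the shift $\sigma$ and the Bernoulli measure $\mu=\mathbf p^\N$.

\subsection{Codings}
The words of length $k$ for $\omega\in\Omega$ are the elements of $\CC_\omega^k=\II_{\omega_1}\times\dots\times\II_{\omega_k}$. A word $e$ codes the composition $f_e$ of its letters, whose linear part we call $A_e$. The \emph{$1$-variable random carpet} is
\[
F_\omega=\bigcap_{k\ge1}\bigcup_{e\in\CC^k_\omega}f_e(\Delta),
\qquad\text{so that}\qquad
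F_\omega=\bigcup_{e\in\CC_\omega^k}f_e(F_{\sigma^k\omega}).
\]
The non-zero entries of $A_e$ are products of $k$ numbers from a fixed finite set. Hence words of length $k$ have at most $(k+1)^{O(1)}$ different linear parts.

\subsection{Projections}
Let $\pi_z$ be the projection onto the coordinate $z\in\{1,2\}$, and let $\bar z$ be the other coordinate. Put $z\cdot e=z$ if $A_e$ is diagonal and $z\cdot e=\bar z$ otherwise. Then $\pi_zf_e(x)=r_z(e)\,\pi_{z\cdot e}(x)+t_z(e)$ for real numbers $r_z(e)$ and $t_z(e)$, which satisfy
\begin{equation}\label{eq:cocycle}
r_z(eg)=r_z(e)\,r_{z\cdot e}(g),\qquad t_z(eg)=t_z(e)+r_z(e)\,t_{z\cdot e}(g).
\end{equation}
The rectangle $f_e(\Delta)$ has sides $|r_1(e)|$ and $|r_2(e)|$. We write $\alpha_M(e)$ for the longer and $\alpha_m(e)$ for the shorter one.

The next lemma is known \cite{TroscheitGD,Troscheit}. We will obtain a proof along the way.

\begin{lma}\label{lma:proj}
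There are constants $s_1,s_2\in[0,1]$ such that $\dim_B\pi_zF_\omega=s_z$ almost surely. If some map is anti-diagonal, then $s_1=s_2$.
\end{lma}

\section{Results for $1$-variable carpets}\label{sec:carpets}

We use the modified singular value function of \cite{Fraser,Troscheit}, but sum it only over disjoint rectangles.

\begin{defn}
For $s\ge0$ and a word $e$, choose $z$ with $|r_z(e)|=\alpha_M(e)$ and put
\[
\psi^s(e)=\alpha_M(e)^{s_z}\alpha_m(e)^{s-s_z}.
\]
A set $U\subseteq\CC_\omega^k$ is a \emph{packing} if the rectangles $f_e(\Delta)$, $e\in U$, have pairwise disjoint interiors. The \emph{packing pressure} is
\[
P_\omega(s)=\limsup_{k\to\infty}\Psi_\omega^k(s)^{1/k},
\qquad\text{where}\quad
\Psi_\omega^k(s)=\max_{\text{packings }U\subseteq\CC_\omega^k}\ \sum_{e\in U}\psi^s(e).
\]
\end{defn}

\begin{lma}\label{lma:pressure}
There is a continuous, strictly decreasing function $P$ such that $P_\omega=P$ almost surely. The equation $P(s)=1$ has a unique solution $s_B\ge0$.
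\end{lma}

\begin{theo}\label{thm:main}
Let $(\II,\mathbf p)$ be any box-like RIFS. For almost every $\omega$ the box-counting dimension of $F_\omega$ exists, and
\[
\dim_BF_\omega=s_B .
\]
\end{theo}

Under the UORC the whole of $\CC_\omega^k$ is a packing, and we recover Troscheit's theorem for $1$-variable carpets \cite[Theorem 3.6]{Troscheit}. Now take $\Lambda$ to be a singleton. Contracting diagonal and anti-diagonal maps send every large square centred at the origin into itself, so rescaling gives the following.

\begin{cor}\label{cor:det}
The attractor of any finite family of invertible affine contractions of $\R^2$ with diagonal or anti-diagonal linear parts has a box-counting dimension.
\end{cor}

When the projections have dimension less than one, only exact overlaps affect the answer.

\begin{cor}\label{cor:exact}
Let $(\II,\mathbf p)$ be a box-like RIFS.
\begin{enumerate}
\item If $s_z<1$, then $s_z$ is the unique $\alpha$ such that, almost surely,
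\[
\limsup_{k\to\infty}\Big(\sum|r_z(e)|^\alpha\Big)^{1/k}=1,
\]
where the sum has one term for each distinct map $\pi_z\circ f_e$, $e\in\CC^k_\omega$.
\item If $s_1<1$ and $s_2<1$, then $s_B$ is unchanged when $\Psi^k_\omega(s)$ is replaced by the sum of $\psi^s(e)$ with one term for each distinct map $f_e$, $e\in\CC_\omega^k$.
\end{enumerate}
\end{cor}

In particular, suppose that $s_1,s_2<1$ and that distinct words in $\CC_\omega^k$ always code distinct maps. Then Troscheit's formula holds without the UORC. If the maps are also diagonal, then $s_B$ is the unique solution of
\begin{equation}\label{eq:closed}
\max_{z\in\{1,2\}}\ \sum_{i\in\Lambda}p_i\log\sum_{e\in\II_i}|r_z(e)|^{s_z}|r_{\bar z}(e)|^{s-s_z}=0.
\end{equation}
Example~\ref{ex:two} shows that it is not enough for one projection to have dimension less than one.

\section{Results for diagonal sponges}\label{sec:sponges}

The $1$-variable construction makes sense in any dimension. For separated sponges in $\R^3$ the box-counting dimension is known under additional hypotheses, see Fraser and Jurga~\cite{FJ} and Kolossv\'ary~\cite{Kolossvary}. The planar projections of a separated sponge can overlap arbitrarily, and our method handles this.

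\begin{theo}\label{thm:sponge}
Let $F_\omega\subseteq[0,1]^3$ be the $1$-variable attractor of a RIFS whose maps are invertible contractions with diagonal linear parts and send $[0,1]^3$ into itself. Suppose that one of the following holds.
\begin{enumerate}
\item Within each $\II_i$, the images of the open unit cube are pairwise disjoint.
\item There is only one system $\II_i$, and it satisfies the strong separation condition.
\end{enumerate}
Then $\dim_BF_\omega$ exists and is constant almost surely.
\end{theo}

Banaji constructs deterministic diagonal self-affine sets without a box-counting dimension in $\R^3$, and strongly separated ones in $\R^d$ for every $d\ge4$ \cite[Theorem 1.2 and Corollary 1.3]{Banaji}. For diagonal systems the picture is therefore complete. Existence holds in the plane, holds in $\R^3$ with separation but not in general, and can fail in higher dimensions even with separation.

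\section{Examples}\label{sec:examples}

\subsection{Example}\label{ex:one}
Let $\tau\in(0,1)$ be irrational, let $\mathbf p=(1/2,1/2)$, and put
\begin{align*}
\II_1&=\Big\{(x,y)\mapsto\Big(\frac{x+a}4,\frac{y+b}5\Big):(a,b)=(0,0),(\tau,0),(0,\tau),(1,\tau)\Big\},\\
\II_2&=\Big\{(x,y)\mapsto\Big(\frac{x+a}3,\frac{y+b}5\Big):(a,b)=(0,0),(\tau,0),(\tau,\tau)\Big\}.
\end{align*}
The rectangles overlap, and both coordinate systems have exact overlaps. Comparing coefficients of $1$ and $\tau$ shows that $t_1(e)$ determines the sequence of digits $a$, and $t_2(e)$ determines the sequence of digits $b$. Counting these sequences gives $s_1\le\log6/\log12$ and $s_2\le\log2/\log5$, and Corollary~\ref{cor:exact}(1) gives equality. Now \eqref{eq:closed} yields
\[
\dim_BF_\omega=\frac{\log6}{\log12}+\frac{\log2}{\log25}\qquad\text{almost surely}.
\]
This holds for every irrational $\tau$, including Liouville numbers.

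\subsection{Example}\label{ex:two}
Choose $u_1,u_2,u_3\in(0,3/4)$ with $1,u_1,u_2,u_3$ linearly independent over $\Q$. Consider the single system formed by $(x,y)\mapsto(x/3+2/3,y/4)$ and the seven maps
\[
(x,y)\mapsto(x/3,y/4+u),\qquad u\in\{0,1/4,1/2,3/4,u_1,u_2,u_3\}.
\]
Distinct words code distinct maps, $s_1=\log2/\log3$ and $s_2=1$. For words of length $k$ we have $\psi^s(e)=2^{-k}4^{-k(s-s_1)}$, so summing over all $8^k$ words would predict the dimension $s_1+1$. However, a packing has at most $\sum_j\binom kj\min\{7^j,4^k\}$ elements. This grows exponentially more slowly than $8^k$, because $\sqrt7<4$. Hence $s_B<s_1+1$.

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:digits}--\ref{sec:fibres} concern random digit expansions and do not refer to carpets. We apply them in Section~\ref{sec:families} and then prove the results stated above. We write $H$ for Shannon entropy, $I$ for mutual information and $\tv$ for total variation distance.

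\subsection{Digit systems and noisy observations}\label{sec:digits}

Let $X$ be a square integrable random element of a separable real Hilbert space. An \emph{observation} $X+Z$ is the sequence of coordinates of $X$ in an orthonormal basis, with independent standard Gaussians added to them. The noise $Z$ is independent of $X$ and of the $\sigma$-algebras $\cG\subseteq\cG'$ below. We use the following standard facts.
\begin{enumerate}
\item[(G1)] $I(X;X+Z\mid\cG)\le\frac12\E\|X-Y\|^2$ for every $\cG$-measurable $Y$.
\item[(G2)] $I(X;X+Z\mid\cG)\ge\frac12\E\|X-\E[X\mid X+Z,\cG]\|^2$.
\item[(G3)] The laws of $v+Z$ and $v'+Z$ are within $\|v-v'\|$ in total variation. An observation of a contracting linear image of $X$ can be simulated from $X+Z$.
\item[(G4)] If $O$ and $O'$ are observations of $\cG$-measurable linear images of $X$, with independent noises, then
\[
I(X;O'\mid O,\cG)-I(X;O'\mid O,\cG')=I(\cG';O'\mid O,\cG)\ge0 .
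\]
\end{enumerate}
Fact (G2) follows from the formula of Guo, Shamai and Verd\'u~\cite{GSV}. This states that, in finite dimensions, $I(X;X+Z)$ is half the integral over $\gamma\in[0,1]$ of the decreasing function $\E\|X-\E[X\mid\sqrt\gamma X+Z]\|^2$. The general case follows by taking finite-dimensional projections.

Suppose that $V$ is uniform on $L$ values, and that the conditional laws of $O$ given consecutive values of $V$ are within $d$ in total variation. These laws then have a common part of mass at least $1-Ld$, so
\begin{equation}\label{eq:tv}
I(V;O)\le Ld\log L.
\end{equation}
Conversely, if $L=2$ and the two laws are at distance $d$, then $I(V;O)\ge d^2/2$ by Pinsker's inequality.

\begin{defn}
Let $\cH=L^2(\lambda)$ be separable, where $\lambda$ is a probability measure. A \emph{digit system} in $\cH$ consists of a finite set $\cE$ and, for each $\eta\in\cE$, a non-empty finite set $\cD_\eta\subset\cH$ and a real function $\rho_\eta$. We require $0<\rho_-\le|\rho_\eta|\le\rho_+<1$ for constants $\rho_\pm$. A \emph{process} is a stationary sequence $(\eta_i,w_i)_{i\in\Z}$ with $w_i\in\cD_{\eta_i}$. We call $\env=(\eta_i)$ its \emph{environment} and the $w_i$ its \emph{digits}.
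\end{defn}

Define
\[
W_0=1,\qquad W_{i+1}=\rho_{\eta_i}W_i\quad(i\in\Z),\qquad X_{a,b}=\sum_{a\le i<b}W_iw_i\quad(a\le b\le\infty).
\]
There is a constant $R$ with $\|X_{a,b}/W_a\|\le R$. We put $M=\max_\eta\#\cD_\eta$, and let $\cF_a$ be the $\sigma$-algebra generated by the whole environment and $(w_i)_{i<a}$.

Fix independent noises $(Z_T)_{T\in\Z}$. For an $\cH$-valued $X$ put $O_T(X)=X/W_T+Z_T$, and let $O_{\le T}(X)$ be the family of these observations up to time $T$. Given $\env$, this family is a single observation of $X$ with respect to the norm $|X|_T=(\sum_{t\le T}\|X/W_t\|^2)^{1/2}$. We have
\[
\|X/W_T\|\le|X|_T\le C_0\|X/W_T\|,\qquad C_0=(1-\rho_+^2)^{-1/2}.
\]

\begin{defn}
Fix $\Gamma>0$. Let $N_n$ be the largest size of a $\Gamma$-separated subset of the set of all possible values of $X_{0,n}/W_n$ in the environment $\env$. A process is \emph{thin} if $\Prob(N_n\le\|W_n\|_\infty^{-s})\to1$ for some $s<1$.
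\end{defn}

\begin{defn}
Let $c>0$. A \emph{$c$-switch at distance $n$} is a random sequence $w'=(w'_i)_{i<0}$, defined on an extension of the probability space, with the following properties.
\begin{enumerate}
\item The joint law of $\env$, $(w_i)_{i<0}$ and $w'$ is unchanged when the two digit sequences are interchanged.
\item There is an integer $t>n$ such that $w_i'=w_i$ for $i\notin[-t,-n)$.
\item The vector $\delta=\sum_iW_i(w_i-w'_i)$ satisfies $\Prob(c\le\|\delta\|\le1/c)\ge c$.
\end{enumerate}
\end{defn}

So a switch is a change of remote digits that almost cancels, and moves the sum by about one unit.

\subsection{Thin processes have no distant switches}

\begin{prop}\label{prop:switch}
Let $c>0$. A thin process cannot have $c$-switches at arbitrarily large distances.
\end{prop}

\begin{proof}
For $t\ge0$ let $\iota(t)=I(X_{-t,\infty};O_0\mid O_{\le-1},\cF_{-t})$, where the observations are those of $X_{-t,\infty}$. By (G4), $\iota$ is non-decreasing. By stationarity, the chain rule and (G1),
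\[
\sum_{t=1}^n\iota(t)\le I\big(X_{0,\infty};O_{\le n}(X_{0,\infty})\mid\cF_0\big)\le n\log M+\tfrac12C_0^2R^2 .
\]
Hence $\iota(t)$ increases to a finite limit $\iota(\infty)$.

Suppose that there are $c$-switches at a sequence of distances $n\to\infty$. Below, $o(1)$ refers to this limit, and constants $C$ depend neither on $n$ nor on the parameter $\ell$.

\emph{Step 1: the later digits hardly depend on the switch.}
Let $m<n$. We keep the joint law of $\env$, $(w_i)_{i<-m}$ and $(w'_i)_{i<-m}$, and recouple so that $(w_i)_{i\ge-m}$ is conditionally independent of $w'$ given $\cF_{-m}$. From now on $w'$ denotes $(w'_i)_{i<-m}$. Let $\nu$ be the conditional law of $X_{-m,\infty}$ given $\cF_{-m}$, and let $\nu'$ be the same kernel evaluated at $(\env,w')$. Write $\mathcal L_T(\nu,v)$ for the law of $O_{\le T}(X+v)$ when $X$ has law $\nu$ and the environment is fixed.

Fix $m$ and $k$. By martingale convergence, the conditional law of $(w_i)_{-m\le i<k}$ given $\env$ and $(w_i)_{-n\le i<-m}$ tends to its conditional law given $\cF_{-m}$. The sequences $w$ and $w'$ agree on $[-n,-m)$ and have the same joint law with $\env$. By (G3), discarding the digits from $k$ onwards changes $\mathcal L_0$ by at most $C_0R\rho_+^k$. We can therefore let $m=m(n)$ tend to infinity so slowly that
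\begin{equation}\label{eq:future}
\E\,\tv\big(\mathcal L_0(\nu,0),\mathcal L_0(\nu',0)\big)=o(1).
\end{equation}

\emph{Step 2: the switch cannot be detected.}
Use an independent fair coin $U$ to put the two sequences $(w_i)_{i<-m}$ and $w'$ in random order. Let $\cG$ be generated by $\env$ and the resulting ordered pair. By symmetry, $U$ is independent of $\cG$. For $a\le m$ let $\cG_a$ be generated by $\cF_{-a}$, $w'$ and $U$. Then $\cF_{-t}\subseteq\cG$, and $\cG_m$ is generated by $\cG$ and $U$. Put $Y=X_{-t,\infty}$ and
\[
J_\ell(\mathcal A)=I\big(Y;O_{\le0}(Y)\mid O_{\le-\ell}(Y),\mathcal A\big).
\]
The chain rule and the conditional independence from Step 1 give
\begin{equation}\label{eq:J}
J_\ell(\cG_a)=J_\ell(\cF_{-a})=\sum_{j=0}^{\ell-1}\iota(a-j)\qquad(\ell\le a\le m).
\end{equation}
Also $J_\ell(\cG)\le J_\ell(\cF_{-t})\le\ell\iota(\infty)$. So for each fixed $\ell$, (G4) gives
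\begin{equation}\label{eq:coin}
I\big(U;O_{\le0}(Y)\mid O_{\le-\ell}(Y),\cG\big)=J_\ell(\cG)-J_\ell(\cG_m)=o(1).
\end{equation}

Let $\mathcal S\in\cG$ be the event $c\le\|\delta\|\le1/c$. Given $\cG$, the two values of $U$ lead to the laws $\mathcal L_T(\nu,\delta)$ and $\mathcal L_T(\nu',0)$ for $O_{\le T}(Y)$, up to a common translation. On $\mathcal S$ we have $|\delta|_{-\ell}\le C\rho_+^\ell$. By \eqref{eq:future}, (G3) and \eqref{eq:tv}, the event $\mathcal S$ therefore contributes at most $C\rho_+^\ell+o(1)$ to $I(U;O_{\le-\ell}(Y)\mid\cG)$. By \eqref{eq:coin}, the same bound holds for its contribution to $I(U;O_{\le0}(Y)\mid\cG)$. As $\ell$ is arbitrary, this contribution is $o(1)$. Pinsker's inequality and \eqref{eq:future} now show that
\begin{equation}\label{eq:invariant}
\E[\mathbf 1_{\mathcal S}\,d]=o(1),\qquad\text{where}\quad d=\tv\big(\mathcal L_0(\nu,\delta),\mathcal L_0(\nu,0)\big).
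\end{equation}

\emph{Step 3: near invariance forces full entropy.}
Fix a large $\ell$ and put $L=\lfloor\|1/W_{-\ell}\|_\infty^{-1}\rfloor$, so that $\frac12\rho_+^{-\ell}\le L\le\rho_-^{-\ell}$. Condition on a point of $\mathcal S$ with respect to $\cG_m$. Let $X$ have law $\nu$, and let $V$ be independent of $X$ and uniform on $\{0,\delta,\dots,(L-1)\delta\}$. Write $I_T(X)=I(X;O_{\le T}(X))$. Expanding $I(X,V;O_{\le T}(X+V))$ in both orders gives
\[
I_T(X)=I\big(X;O_{\le T}(X+V)\big)+I_T(V)-I\big(V;O_{\le T}(X+V)\big).
\]
The first term on the right increases with $T$, so \eqref{eq:tv} gives
\[
I_0(X)-I_{-\ell}(X)\ge I_0(V)-I_{-\ell}(V)-Ld\log L.
\]
Since $\|\delta\|\ge c$, the observation $O_0(V)$ determines $V$ up to bounded entropy, and $I_0(V)\ge\log L-C$. Since $\|\delta\|\le1/c$, we have $|V|_{-\ell}\le C_0/c$, and $I_{-\ell}(V)\le C$ by (G1). Thus
\begin{equation}\label{eq:full}
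I_0(X)-I_{-\ell}(X)\ge\log L-C-Ld\log L\qquad\text{on }\mathcal S.
\end{equation}
The expectation of the left side over the whole space is $J_\ell(\cG_m)$.

\emph{Step 4: comparison with thinness.}
Condition further on $\cG_\ell$. By (G4), this does not increase the left side of \eqref{eq:full} on average. Up to a known vector, $Y$ is now $X_{-\ell,0}+X_{0,\infty}$. For large $\ell$, thinness gives a set of environments of probability at least $1-c/2$ on which the possible values of $X_{-\ell,0}$ are covered by $(2L)^s$ balls of radius $\Gamma$. Revealing the ball and applying (G1) bounds the information in $O_{\le0}(Y)$ by $s\log L+C$ on this set. Its intersection with $\mathcal S$ has probability at least $c/2$. So \eqref{eq:invariant} and \eqref{eq:full} give, for large $\ell$,
\[
J_\ell(\cG_m)-J_\ell(\cG_\ell)\ge\frac c2\big((1-s)\,\ell\log(1/\rho_+)-C\big)-o(1).
\]
By \eqref{eq:J}, the left side is at most $\sum_{j=1}^\ell(\iota(\infty)-\iota(j))$. This is sublinear in $\ell$, a contradiction.
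\end{proof}

\subsection{Free systems on the line}

Let $K\ge2$ be an integer and let $S\subset\R$ be finite and non-empty. Write $KS$ for the set of sums of $K$ elements of $S$. For $j\in\Z$, let $q_j(S)$ be the largest value of
\[
\Prob\big(2^{-j}/(4K)<|x-y|\le2^{3-j}\big)
\]
over exchangeable pairs $(x,y)$ with $x$ uniform on $S$.

\begin{lma}\label{lma:sumset}
There is a constant $C_K$ such that, for every such $S$,
\[
K\log\#S\le\log\#(KS)+C_K\sum_{j\in\Z}q_j(S).
\]
\end{lma}

\begin{proof}
Let $\nu$ be the uniform measure on $S$. Using closed balls, define the finite sets
\[
L(x)=\Big\{j\in\Z:\nu\big(B(x,2^{-j}/(4K))\big)\le\tfrac12\,\nu\big(B(x,2^{1-j})\big)\Big\},\qquad x\in S.
\]
Put $\beta_j=\nu\{x:j\in L(x)\}$ and $\beta=\sum_j\beta_j$. Take two partitions of $\R$ into half-open intervals of length $2^{3-j}$, offset by half that length. Every ball $B(x,2^{1-j})$ lies in a cell of one of them. Choosing $x$ and $y$ conditionally independently in the same cell, for the better partition, shows that $q_j(S)\ge\beta_j/4$. It thus suffices to prove the inequality with $\beta$ in place of $\sum_jq_j(S)$. We will use that
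\begin{equation}\label{eq:light}
x,y\in S\ \text{ and }\ 2^{-j}/(2K)<|x-y|\le2^{-j}\quad\Longrightarrow\quad j\in L(x)\cup L(y).
\end{equation}
Indeed, the two small balls are disjoint, and both lie in each of the two large balls.

Label the integers $j$ independently. The label is $0$ with probability $\beta_j/2$, and is otherwise uniform in $\{1,\dots,K\}$. Let $Z_0$ be the set of integers labelled $0$. Call $(x_1,\dots,x_K)\in S^K$ \emph{compatible} if, for each $k$, every $j\in L(x_k)$ has label $0$ or $k$.

Suppose that two different compatible tuples have the same sum, and that their distance in the maximum norm lies in $(2^{-j-1},2^{-j}]$. Then at least two of their coordinates differ by more than $2^{-j}/(2K)$. Applying \eqref{eq:light} to both coordinates shows that $j\in Z_0$. A subset of $\R^K$ whose mutual distances lie in $m$ of these dyadic ranges has at most $2^{Km}$ points. (Split a containing cube into $2^K$ cubes to remove the largest range, and use induction.) Hence
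\[
\#(KS)\ge2^{-K\#Z_0}\cdot\#\{\text{compatible tuples}\}.
\]
For a given tuple, let $Z$ be the set of $j$ that lie in at least two of the sets $L(x_k)$. The probability that $Z_0=Z$ and the tuple is compatible is at least
\[
\ee^{-\beta}K^{-\sum_k\#L(x_k)}\prod_{j\in Z}(\beta_j/2).
\]
For a uniformly chosen tuple we have $\Prob(j\in Z)\le K^2\beta_j^2$. Take expectations over the labels and apply Jensen's inequality over the tuples. This gives
\[
\log\#(KS)\ge K\log\#S-\beta-K\beta\log K-K^2\sum_j\beta_j^2\log(2^{K+1}/\beta_j).
\]
The last sum is at most $(K+2)\beta$.
\end{proof}

\begin{prop}\label{prop:free}
Consider a digit system in $\cH=\R$ whose environment is a stationary irreducible Markov chain. Suppose that it is thin and that, almost surely, distinct digit words of any length $n$ have distinct sums $X_{0,n}$. Then
\[
\frac1n\Big(\sum_{i=0}^{n-1}\log\#\cD_{\eta_i}-\log N_n\Big)\to0\qquad\text{in probability.}
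\]
\end{prop}

\begin{proof}
Given the environment, choose the digits independently and uniformly. Let $S$ be the set of possible values of $X_{0,n}/W_n$, so $\#S=\prod_{i<n}\#\cD_{\eta_i}\ge N_n$. If the claim fails, there is $\kappa>0$ such that $\Prob(N_n\le\ee^{-2\kappa n}\#S)\ge\kappa$ for infinitely many $n$. We will construct switches.

Partition $\R$ into half-open intervals of length $\Gamma$. At most $2N_n$ of them meet $S$. On the event above, for large $n$, at least half of $S$ therefore lies in cells $S'$ with $\#S'\ge\ee^{\kappa n}$. A sum of $K$ elements of $S$ is determined by how often each digit is used at each position. Hence $\#(KS')\le(K+1)^{Mn}$. Fix $K$ with $\kappa K\ge M\log(K+1)+1$. Lemma~\ref{lma:sumset} gives $\sum_jq_j(S')\ge n/C_K$. Also $q_j(S')\le1$, and $q_j(S')=0$ when $2^{-j}\ge4K\Gamma$. Combine the couplings in the different cells and put $\phi(j,\zeta)=\E[q_j(S)\mid\eta_n=\zeta]$. We obtain $c_1>0$ such that, for every $j_0\ge1$, there are arbitrarily large $n$ with
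\begin{equation}\label{eq:pairs}
\sum_{j\ge j_0}\sum_{\zeta\in\cE}\phi(j,\zeta)\ge c_1n.
\end{equation}
Only finitely many terms are non-zero.

Fix such $j_0$ and $n$. Put $C_1=\log_2(1/\rho_-)$ and $L=\lceil C_1(n+\#\cE+1)\rceil$. Divide the integers $j\ge j_0$ into consecutive intervals of length $L$, and maximise $\phi$ over each interval and over $\zeta$. Keeping either the odd or the even intervals, we find finitely many pairs $(j_m,\zeta_m)$ with
\[
j_1\ge j_0,\qquad j_{m+1}>j_m+L,\qquad\sum_m\phi(j_m,\zeta_m)\ge c_2.
\]
Here $c_2>0$ does not depend on $j_0$ or $n$.

Now reveal the environment backwards from time $0$. The reversed chain is again irreducible. Let $b_m$ be the least $b\ge0$ with $|W_{-b}|\ge2^{j_m}$. With conditional probability at least a fixed $p>0$, there is $b\in[b_m,b_m+\#\cE)$ with $\eta_{-b}=\zeta_m$. In that case take the least such $b$, and use the block of positions $[-b-n,-b)$. The choice of $L$ ensures that this block is passed before $b_{m+1}$ is reached.

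In the block, sample alternative digits using an optimal coupling for $q_{j_m}$. Call the attempt successful if the two sums, divided by $W_{-b}$, differ by an amount in $(2^{-j_m}/(4K),2^{3-j_m}]$. Given the earlier attempts, the $m$th succeeds with probability at least $p\,\phi(j_m,\zeta_m)$. So some attempt succeeds with probability at least $1-\ee^{-pc_2}$.

Let $w'$ be obtained from $w$ by using the alternative digits in the first successful block, if there is one. Success is symmetric in the two choices of digits, so $w$ and $w'$ are exchangeable. On success,
\[
1/(4K)\le|\delta|\le2^{3+C_1(\#\cE+1)}.
\]
This is a $c$-switch at distance $\lfloor j_0/C_1\rfloor$, with $c$ independent of $j_0$. That contradicts Proposition~\ref{prop:switch}.
\end{proof}

\subsection{Large fibres}\label{sec:fibres}

Call a digit system \emph{exponentially discrete} if there is $C$ such that, in every environment and for every $n$, distinct values of $X_{0,n}$ are at least $\ee^{-Cn}$ apart. In the next proposition we have no control over the dependence between the digits. We first need a uniform integrability statement.

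\begin{lma}\label{lma:ui}
For any process, let $\xi_t=X_{-t,0}-\E[X_{-t,0}\mid O_{\le0}(X_{-t,0}),\cF_{-t}]$. Then the random variables $\|\xi_t-\E[\xi_t\mid\mathcal A]\|^2$, where $t\ge1$ and $\mathcal A$ is any $\sigma$-algebra, are uniformly integrable.
\end{lma}

\begin{proof}
For $t'<t$ we have $\xi_{t'}=\xi_t-\E[\xi_t\mid O_{\le0}(X_{-t',0}),\cF_{-t'}]$. Hence
\[
\E\|\xi_t-\xi_{t'}\|^2=\E\|\xi_t\|^2-\E\|\xi_{t'}\|^2,
\]
and $\E\|\xi_t\|^2$ is non-decreasing. Put $a(t)=I(X_{-t,0};O_{\le0}(X_{-t,0})\mid\cF_{-t})\le t\log M$. Conditioning on $w_{-1}$ and using stationarity gives
\[
I\big(X_{-t,0};O_{\le-1}(X_{-t,0})\mid\cF_{-t}\big)\ge a(t-1)-\log M .
\]
By (G2), $\frac12\E\|\xi_t\|^2\le a(t)-a(t-1)+\log M$. Averaging over $t$ and using monotonicity shows that $\E\|\xi_t\|^2\le4\log M$. So $(\xi_t)$ converges in mean square, and the $\|\xi_t\|^2$ are uniformly integrable. By Jensen's inequality, so are the $\|\E[\xi_t\mid\mathcal A]\|^2$.
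\end{proof}

\begin{prop}\label{prop:fibre}
Consider an exponentially discrete digit system and let $\kappa,\Gamma'>0$. Suppose that for infinitely many $N$ there are an environment word $\env^N$ of length $N$, a vector $x_N\in\cH$, and at least $\ee^{\kappa N}$ distinct values of $X_{0,N}$ with
\[
\|(X_{0,N}-x_N)/W_N\|\le\Gamma'.
\]
Then there are $c>0$ and a process with $c$-switches at every distance. The law of its environment is a weak limit of the empirical laws of the words $\env^N$.
\end{prop}

\begin{proof}
Order each digit set. Represent each of the given values by the lexicographically least digit word with that sum. Every subword is then also the least word with its sum, in its own environment. Choose one of these representatives uniformly at random, average its law over the $N$ shifts, and take a weak limit along a subsequence. We obtain a process in which $B=(w_0,\dots,w_{n-1})$ is almost surely determined by $X_{0,n}$ and $\eta_B=(\eta_0,\dots,\eta_{n-1})$.

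Fix a distance $n_0$ and put $\gamma=C_0\rho_-^{-n_0}$. Let $\widetilde O$ be an observation of $\gamma X_{0,n}/W_n$. We claim that
\begin{equation}\label{eq:leftover}
H(B\mid\widetilde O,\eta_B)\ge\kappa n-\tfrac12\gamma^2(\Gamma'+R)^2.
\end{equation}
For the random word of length $N$ and $0\le i\le N-n$, we have
\[
\big\|\big(X_{i,i+n}-(x_N-X_{0,i})\big)/W_{i+n}\big\|\le\Gamma'+R .
\]
So by (G1), given the digits before $i$, an observation of $\gamma X_{i,i+n}/W_{i+n}$ carries information at most $\frac12\gamma^2(\Gamma'+R)^2$. On the other hand, the chain rule gives
\[
\sum_{i=0}^{N-n}H(w_i,\dots,w_{i+n-1}\mid w_0,\dots,w_{i-1})\ge n(\kappa N-2n\log M).
\]
The left side of \eqref{eq:leftover} is a concave continuous function of the law of $(\eta_B,B)$. Averaging over $i$ and passing to the limit proves the claim.

By exponential discreteness we can fix an integer $q\ge2$, independent of $n_0$, such that distinct values of $X_{0,n}/W_{qn}$ are $\ee^n$-separated. Let $\cR$ be generated by $\cF_0$ and $w_n,\dots,w_{qn-1}$. Let $h=H(w_0\mid\cF_0)$ be the entropy of the process relative to its environment. Then $H(B\mid\eta_B)=nh+o(n)$, and
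\[
H(B\mid\cR)=qnh-H(w_n,\dots,w_{qn-1}\mid\cF_0)\ge nh-o(n).
\]
Hence $I(B;\cR\mid\eta_B)=o(n)$. In the rest of this paragraph, $O_T$ denotes $O_T(X_{0,n})$. By (G3), $O_{\le n+n_0}$ can be simulated from $\widetilde O$ and $\env$. Therefore
\[
H(B\mid O_{\le n+n_0},\cR)\ge H(B\mid\widetilde O,\eta_B)-I(B;\cR\mid\eta_B)\ge\kappa n-o(n).
\]
From $O_{qn}$ and $\env$ one can recover $B$ with error probability at most $M^n\exp(-\ee^{2n}/8)$. So $H(B\mid O_{\le qn},\cR)\to0$ by Fano's inequality. For large $n$, the chain rule thus provides $T\in[n+n_0,qn)$ with
\[
I(B;O_{T+1}\mid O_{\le T},\cR)\ge\kappa/(2q).
\]
Let $\mathcal A$ be generated by $\env$, $O_{\le T}$ and the digits $w_i$ with $i<T$ and $i\notin[0,n)$. By (G1),
\[
\E\big\|\big(X_{0,n}-\E[X_{0,n}\mid\mathcal A]\big)/W_T\big\|^2\ge\rho_-^2\kappa/q .
\]

Shift time so that $T$ becomes $0$. The block $B$ now lies in $[-T,-n_0)$, and the vector in the last display is $\xi_T-\E[\xi_T\mid\mathcal A]$. Obtain $w'$ by replacing $B$ with a conditionally independent copy given $\mathcal A$. Then $w$ and $w'$ are exchangeable, and $\E\|\delta\|^2\ge2\rho_-^2\kappa/q$. By Lemma~\ref{lma:ui}, the variables $\|\delta\|^2$ obtained for different $n_0$ are uniformly integrable. Hence $\Prob(c\le\|\delta\|\le1/c)\ge c$ for some $c>0$ independent of $n_0$.
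\end{proof}

\subsection{Separated families of words}\label{sec:families}

We return to a box-like RIFS. Let $\theta=(\theta_1,\dots,\theta_d)$ list the entries of all its matrices and translation vectors.

\begin{defn}
A \emph{model} is a probability measure $\lambda$, with $L^2(\lambda)$ separable, together with a ring homomorphism $a\mapsto\hat a$ from $\Z[\theta]$ to $L^\infty(\lambda)$. We require $0<\rho_-\le|\hat a|\le\rho_+<1$ for all non-zero matrix entries $a$, for some constants $\rho_\pm$. The \emph{real model}, denoted by $\R$, has a one-point space and $\hat a=a$.
\end{defn}

Distinct cylinders can be super-exponentially close in the real model. Letting the parameters vary prevents this.

\begin{lma}\label{lma:deform}
For every $\epsilon\in(0,1)$ there are a model and a constant $C$ with the following properties.
\begin{enumerate}
\item $|\hat a|\le|a|^{1-\epsilon}$ for every non-zero matrix entry $a$.
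\item Let $p$ be an integer polynomial of degree at most $n$, where $n\geq 1$, whose coefficients have absolute sum at most $\ee^n$. If $p(\theta)\ne0$, then $\|p(\hat\theta)\|_{L^2(\lambda)}\ge\ee^{-Cn}$.
\end{enumerate}
\end{lma}

\begin{proof}
Write $\Q(\theta)=\Q(\tau)(\vartheta)$, where $\tau\in\R^l$ is a transcendence basis and $\vartheta$ is a primitive element. Let $g(\tau,Y)$ be the monic minimal polynomial of $\vartheta$, of degree $m$. Write $\theta_i=G_i(\tau,\vartheta)$ with $G_i\in\Q(\tau)[Y]$. The root $\vartheta$ is simple, and no denominator vanishes at $\tau$. So on a small closed cube $\mathcal B$ centred at $\tau$ there is a continuous real root $\vartheta(u)$ of $g(u,\cdot)$ with $\vartheta(\tau)=\vartheta$. Let $\lambda$ be normalised Lebesgue measure on $\mathcal B$, which is a point if $l=0$, and put $\hat\theta_i(u)=G_i(u,\vartheta(u))$. Division by $g$ shows that every polynomial relation among the $\theta_i$ also holds among the $\hat\theta_i$. We thus have a ring homomorphism. If $\mathcal B$ is small, it is a model and satisfies (1).

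Let $M_i(u)$ be the result of substituting the companion matrix of $g(u,\cdot)$ into $G_i(u,\cdot)$. These matrices commute. Their entries are ratios of integer polynomials, with a common denominator $D(u)$ that we may assume does not vanish on $\mathcal B$. The number $p(\hat\theta(u))$ is an eigenvalue of $p(M(u))$, a matrix of norm $\ee^{O(n)}$. The function $\Pi(u)=D(u)^{mn}\det p(M(u))$ is an integer polynomial of degree $O(n)$. It is non-zero, since $\det p(M(\tau))$ is the field norm of $p(\theta)$. Hence $|p(\hat\theta(u))|\ge\ee^{-O(n)}|\Pi(u)|$ on $\mathcal B$. Expanding $\Pi$ in the Legendre polynomials of $\mathcal B$ shows that its coefficients are at most $\ee^{O(n)}\|\Pi\|_{L^2(\lambda)}$ in modulus. One of them is a non-zero integer, which gives (2).
\end{proof}

Given a model $\fa$, let $R$ bound all the norms $\|\hat t_z(e)\|$ and put $\Gamma=(2R+2)/(1-\rho_+)$. Two words $e,g$ with the same linear part are \emph{$\fa$-apart in direction $z$} if
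\[
\big\|\big(\hat t_z(e)-\hat t_z(g)\big)/\hat r_z(e)\big\|\ge\Gamma .
\]
Such words have $t_z(e)\ne t_z(g)$. Let $e',g'$ also have equal linear parts. By \eqref{eq:cocycle}, the words $ee'$ and $gg'$ are $\fa$-apart in direction $z$ in each of two cases:
\begin{itemize}
\item $e$ and $g$ are $\fa$-apart in direction $z$ (here we use $(\Gamma-2R)/\rho_+\ge\Gamma$);
\item $t_z(e)=t_z(g)$, and $e',g'$ are $\fa$-apart in direction $z\cdot e$.
\end{itemize}

\begin{defn}
A \emph{family} is a non-empty subset of some $\CC_\omega^k$ whose words have a common linear part. It has \emph{type $\fP$} if it is a packing. For models $\fa,\fb$, it has \emph{type $(\fa,\fb)$ for $z$} if any two distinct words $e,g$ in it satisfy one of the following:
\begin{enumerate}
\item they are $\fa$-apart in direction $z$;
\item $t_z(e)=t_z(g)$ and they are $\fb$-apart in direction $\bar z$.
\end{enumerate}
It has \emph{type $(\fa,\varnothing)$ for $z$} if (1) always holds.
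\end{defn}

Families of type $(\R,\R)$ are packings. Every type is preserved by concatenation: if $U$ has a given type for $z$, and $U'$ has the same type for $z\cdot e$ with $e\in U$, then $UU'$ has that type for $z$. For $\alpha,\beta\in\R$ define
\[
v_z(U)=\log\big(\#U\cdot|r_z(e)|^\alpha|r_{\bar z}(e)|^\beta\big),\qquad e\in U.
\]
Then $v_z(UU')=v_z(U)+v_{z\cdot e}(U')$. Put $[z]=\{z\}$ if all maps are diagonal, and $[z]=\{1,2\}$ otherwise.

\begin{lma}\label{lma:Q}
Fix a type $\mathfrak T$, exponents $\alpha,\beta$ and a coordinate $z$.
\begin{enumerate}
\item There is a constant $Q_z(\mathfrak T;\alpha,\beta)$, depending on $z$ only through $[z]$, such that almost surely
\[
\frac1k\max\big\{v_z(U):U\subseteq\CC_\omega^k\text{ of type }\mathfrak T\text{ for }z\big\}\to Q_z(\mathfrak T;\alpha,\beta).
\]
\item Let $\epsilon>0$ and let $k$ be a large odd integer. There is a stationary irreducible Markov chain $\eta_n=(\omega_{nk+1}\dots\omega_{(n+1)k},z_n)$, with $z_0$ uniform on $[z]$ and independent of $\omega$, and there are families $U(\eta_n)\subseteq\CC^k_{\sigma^{nk}\omega}$ of type $\mathfrak T$ for $z_n$, such that $z_{n+1}=z_n\cdot e$ for $e\in U(\eta_n)$ and
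\[
\E\,v_{z_0}(U(\eta_0))\ge k\big(Q_z(\mathfrak T;\alpha,\beta)-\epsilon\big).
\]
\end{enumerate}
\end{lma}

\begin{proof}
Call $i\in\Lambda$ \emph{odd} if $\II_i$ contains an anti-diagonal map. Consider the skew product on $\Omega\times[z]$ that shifts $\omega$, and interchanges the two coordinates when $\omega_1$ is odd. It preserves the product of $\mu$ and the uniform measure. It is ergodic, since it comes from an irreducible Markov chain.

Call a family in $\CC^k_\omega$ \emph{regular} if its linear part is diagonal exactly when an even number of $\omega_1,\dots,\omega_k$ are odd. Regular singletons exist. Let $V_k(\omega,z)$ be the maximum of $v_z$ over regular families of type $\mathfrak T$. Then $|V_k|=O(k)$, and concatenation shows that $V_k$ is superadditive over the skew product. By Kingman's theorem~\cite{Kingman}, $V_k/k$ converges to a constant almost surely and in mean.

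Irregular families exist only if some $\II_i$ contains maps of both kinds. In that case let $k'$ be the first time after $k$ at which such a system is used. Appending a single word turns any family of length $k$ into a regular family of length $k'$, and changes $v_z$ by $O(k'-k)$. Almost surely $k'/k\to1$, which proves (1).

For (2), let $z_n$ follow the skew product and let $U(\eta_n)$ be a regular family attaining $V_k$. If $[z]=\{1,2\}$, a block consisting of $k$ odd symbols interchanges the coordinates, so the chain is irreducible.
\end{proof}

We call the concatenations $U_n=U(\eta_0)\cdots U(\eta_{n-1})$ in (2) a \emph{subsystem}. By the ergodic theorem, almost surely $v_z(U_n)\ge nk(Q_z-2\epsilon)$ for large $n$ when $z_0=z$. The side lengths of the rectangles change by bounded factors from $U_n$ to $U_{n+1}$.

\begin{proof}[Proof of Lemma~\ref{lma:proj}]
The function $\alpha\mapsto Q_z((\R,\varnothing);\alpha,0)$ is continuous and strictly decreasing, with slopes between $\log a_-$ and $\log a_+$. It is non-negative at $0$ and non-positive at $1$. Let $s_z$ be its zero, so that
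\begin{equation}\label{eq:sz}
Q_z((\R,\varnothing);s_z,0)=0.
\end{equation}
This number depends only on $[z]$. For $\alpha<s_z$, a subsystem supplies at least $|r_z|^{-\alpha}$ intervals of length $|r_z|$ that meet $\pi_zF_\omega$ and are separated by at least that length. It does so along a sequence of scales with bounded ratios. Hence $\underline\dim_B\pi_zF_\omega\ge s_z$.

For the upper bound, stop each word when first $|r_z(e)|\le\delta$. The stopped words form $(\log(1/\delta))^{O(1)}$ families. In each, take a maximal subfamily of type $(\R,\varnothing)$. By \eqref{eq:sz} it has at most $\delta^{-s_z-o(1)}$ elements. The $O(\delta)$-neighbourhoods of the corresponding intervals cover $\pi_zF_\omega$.
\end{proof}

The next two propositions are the main steps towards Theorem~\ref{thm:main}.

\begin{prop}\label{prop:real}
Suppose that $s_z<1$. Let $\fa$ be a model, and let $\fb$ be a model or $\varnothing$. Then for all $\alpha,\beta$,
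\[
Q_z((\fa,\fb);\alpha,\beta)\le Q_z((\R,\fb);\alpha,\beta).
\]
\end{prop}

\begin{proof}
Take a subsystem of type $(\fa,\fb)$ with a large block length $k$. For a state $\eta$ with coordinate $z'$, group the words of $U(\eta)$ by the value of $t_{z'}$. By dyadic pigeonholing we can pass to a subfamily in which all groups have the same size. This decreases $v_{z'}(U(\eta))$ by $O(\log k)$. Let $\cD_\eta\subset\R$ be the set of values of $t_{z'}$ that remain, and let $\rho_\eta$ be the common value of $r_{z'}$.

This is a digit system on the line with a Markov environment. The sums $X_{0,n}$ are the numbers $t_{z_0}(e)$, $e\in U_n$. Words of $U_n$ with different digit sequences are $\fa$-apart, so they have different sums. The system is thin by \eqref{eq:sz}, since $s_z<1$. By Proposition~\ref{prop:free}, with probability tending to one, a proportion at least $\ee^{-\epsilon n}$ of the digit sequences are pairwise $\R$-apart.

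The words of $U_n$ having these digit sequences form a family of type $(\R,\fb)$. It contains a proportion at least $\ee^{-\epsilon n}$ of $U_n$, since all digit sequences carry equally many words. Lemma~\ref{lma:Q}(1) gives
\[
Q_z((\R,\fb);\alpha,\beta)\ge Q_z((\fa,\fb);\alpha,\beta)-O\big(\epsilon+k^{-1}\log k\big).
\]
Let $k\to\infty$ and $\epsilon\to0$.
\end{proof}

From now on, $\fa$ is the model given by Lemma~\ref{lma:deform} for an $\epsilon_0\in(0,1)$ such that $s_z<1-\epsilon_0$ for each $z$ with $s_z<1$.

\begin{prop}\label{prop:colour}
Suppose that $s_z<1$. Almost surely, the following holds for every $\kappa>0$ and all large $k$. Every family in $\CC_\omega^k$ can be split into at most $\ee^{\kappa k}$ families, in each of which any two words either have the same $t_z$ or are $\fa$-apart in direction $z$.
\end{prop}

\begin{proof}
Let $\omega$ be generic for $\mu$ under every power of $\sigma$. Given a family, join two of its values of $t_z$ by an edge if the corresponding words are not $\fa$-apart. By greedy colouring, it suffices to show that the largest degree in these graphs is $\ee^{o(k)}$. Suppose instead that, for some $\kappa>0$ and infinitely many $k$, some value has $\ee^{\kappa k}$ neighbours. Choose a word for each neighbour.

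Fix a large $k_0$ and write $k=Nk_0+j$ with $0\le j<k_0$. Cut the words into $N$ blocks of length $k_0$ and a remainder. There are $(k_0+1)^{O(N)}$ possible sequences of linear parts for the blocks, and $O_{k_0}(1)$ remainders. So if $k_0$ is large, at least $\ee^{\kappa k/2}$ of our words agree in these data.

Define a digit system in the space $L^2(\lambda)$ of $\fa$ as follows. A symbol $\eta$ records a block of $\Lambda^{k_0}$, a coordinate $z'\in[z]$ and a linear part that occurs for this block. The set $\cD_\eta$ consists of the functions $\hat t_{z'}(e)$ for the words $e$ with these data, and $\rho_\eta$ is their common $\hat r_{z'}(e)$. By Lemma~\ref{lma:deform}(2), this system is exponentially discrete, and our words give distinct sums $X_{0,N}$ in a common environment $\env^N$. Any two of these sums satisfy $\|(X_{0,N}-X'_{0,N})/W_N\|\le2\Gamma$. Proposition~\ref{prop:fibre} now gives a process with $c$-switches at every distance.

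We show that this process is thin. As $\omega$ is generic, the $\Lambda$-component of its environment is Bernoulli with weights $\mathbf p$. Its coordinates $z'$ change according to the linear parts, as they do in each $\env^N$. Hence $N_n$ is the size of a family of type $(\fa,\varnothing)$ and length $nk_0$, for some $z'\in[z]$, with $\hat r_{z'}=W_n$. Proposition~\ref{prop:real} and \eqref{eq:sz} give $Q_{z'}((\fa,\varnothing);s_z,0)\le0$. So almost surely, by Lemma~\ref{lma:deform}(1),
\[
N_n\le\ee^{o(n)}|r_{z'}|^{-s_z}\le\ee^{o(n)}\|W_n\|_\infty^{-s_z/(1-\epsilon_0)}.
\]
Since $s_z/(1-\epsilon_0)<1$, the process is thin. This contradicts Proposition~\ref{prop:switch}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:carpets}}

We need the projection estimates uniformly along the orbit of $\omega$. Suppose that $C\ge0$ is a finite measurable function with $C(\omega)\le C(\sigma\omega)+O(1)$ almost surely. Then
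\begin{equation}\label{eq:tempered}
C(\sigma^k\omega)=o(k)\qquad\text{almost surely}.
\end{equation}
Indeed, by the ergodic theorem, the first visit after time $k$ to a set $\{C\le C'\}$ of positive measure occurs at time $k+o(k)$. Apply this to the least $C(\omega)\ge0$ such that
\[
|\log N_r(\pi_zF_\omega)-s_z\log(1/r)|\le\epsilon\log(1/r)+C(\omega)
\]
for both $z$ and all $0<r\le1$. The hypothesis holds because $\pi_zF_\omega$ is a union of boundedly many similar copies, with ratios in $[a_-,a_+]$, of sets $\pi_{z'}F_{\sigma\omega}$ with $z'\in[z]$. We conclude that almost surely, for every $\epsilon>0$,
\begin{equation}\label{eq:uniform}
\big|\log N_r(\pi_zF_{\sigma^k\omega})-s_z\log(1/r)\big|\le\epsilon\big(k+\log(1/r)\big)+O_{\omega,\epsilon}(1).
\end{equation}

For $s\le s_1+s_2$ put $\psi^s_z(e)=|r_z(e)|^{s_z}|r_{\bar z}(e)|^{s-s_z}$. Since $\psi_1^s/\psi_2^s=|r_1/r_2|^{s_1+s_2-s}$, we have $\psi^s=\max\{\psi_1^s,\psi_2^s\}$. Every packing splits into polynomially many families. Therefore, almost surely,
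\begin{equation}\label{eq:PQ}
\log P_\omega(s)=\max_zQ_z(\fP;s_z,s-s_z)\qquad(s\le s_1+s_2).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lma:pressure}]
For every $\omega$ and $\epsilon>0$ we have $a_-^\epsilon P_\omega(s)\le P_\omega(s+\epsilon)\le a_+^\epsilon P_\omega(s)$, and $1\le P_\omega(0)<\infty$. Prefixing a letter to a word changes $\psi^s$ by a bounded factor. Splitting a packing by its first letter therefore gives $P_\omega(s)\le P_{\sigma\omega}(s)$. By ergodicity, $P_\omega(s)$ is almost surely constant for each rational $s$, and the lemma follows.
\end{proof}

\begin{lma}\label{lma:cover}
Almost surely, for every $\epsilon>0$ there is $C$ with the following property. Let $G\subseteq\CC_\omega^k$ be a family, let $z$ be a coordinate and let $0<r\le1$. There is $U\subseteq G$ such that $\bigcup_{e\in G}f_e(F_{\sigma^k\omega})$ can be covered by
\[
C\ee^{\epsilon k}\,\#U\,r^{-s_z-\epsilon}
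\]
rectangles with side $r|r_z|$ in direction $z$ and side $|r_{\bar z}|$ in direction $\bar z$. Here $U$ is a packing if $s_z=1$, and has type $(\fa,\R)$ for $z$ if $s_z<1$.
\end{lma}

\begin{proof}
If $s_z=1$, let $U$ be a maximal packing in $G$. The threefold dilates of its rectangles cover all the rectangles of $G$, and the claim follows.

Suppose that $s_z<1$. Let $G'\subseteq G$ be maximal such that any two of its words with the same $t_z$ are $\R$-apart in direction $\bar z$. For each $e\in G$ there is $g\in G'$ with $\pi_zf_e=\pi_zf_g$ and $|t_{\bar z}(e)-t_{\bar z}(g)|=O(|r_{\bar z}|)$. So $O(\#G'\cdot N_r(\pi_{z\cdot e}F_{\sigma^k\omega}))$ rectangles suffice. By Proposition~\ref{prop:colour}, $G'$ is a union of $\ee^{o(k)}$ families of type $(\fa,\R)$. Let $U$ be the largest of them and apply \eqref{eq:uniform}.
\end{proof}

For $s_z<1$, Proposition~\ref{prop:real} gives
\begin{equation}\label{eq:key}
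Q_z((\fa,\R);\alpha,\beta)\le Q_z((\R,\R);\alpha,\beta)\le Q_z(\fP;\alpha,\beta).
\end{equation}

\begin{lma}\label{lma:upper}
If $s\le s_1+s_2$ and $P(s)\le1$, then $\overline\dim_BF_\omega\le s$ almost surely.
\end{lma}

\begin{proof}
Stop each word when first $\alpha_m(e)\le\delta$. The stopped words have $\alpha_m(e)\ge a_-\delta$ and lengths $k$ comparable to $\log(1/\delta)$. They form $(\log(1/\delta))^{O(1)}$ families $G$. For each $G$, apply Lemma~\ref{lma:cover} with $z$ the direction of the long side and $r=\min\{1,\delta/|r_z|\}$. For small $\delta$, the corresponding part of $F_\omega$ is covered by at most
\[
\delta^{-O(\epsilon)}\,\#U\,(|r_z|/\delta)^{s_z}\le\delta^{-s-O(\epsilon)}\,\#U\,\psi_z^s(e),\qquad e\in U,
\]
squares of side $\delta$. By \eqref{eq:PQ}, \eqref{eq:key} and Lemma~\ref{lma:Q}, we have $\#U\,\psi^s_z(e)\le\ee^{o(k)}$, uniformly in $U$. Hence $N_\delta(F_\omega)\le\delta^{-s-O(\epsilon)}$.
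\end{proof}

\begin{lma}\label{lma:lower}
If $s\le s_1+s_2$ and $P(s)>1$, then $\underline\dim_BF_\omega>s$ almost surely.
\end{lma}

\begin{proof}
By \eqref{eq:PQ} there are $z$, $c>0$ and a subsystem of packings $U_n\subseteq\CC_\omega^{nk}$ such that almost surely, for large $n$ and $e\in U_n$,
\[
\#U_n\,\psi^s(e)\ge\#U_n\,\psi_z^s(e)\ge\ee^{cn}.
\]
Given $\delta$, take the first $n$ for which the short side is at most $\delta$. This side is comparable to $\delta$, and $n$ is comparable to $\log(1/\delta)$. A set of diameter $\delta$ meets boundedly many rectangles of $U_n$. Project each cylinder $f_e(F_{\sigma^{nk}\omega})$ onto its long side and use \eqref{eq:uniform}. For small $\delta$ this gives
\[
N_\delta(F_\omega)\ge\delta^{-s+O(\epsilon)}\,\#U_n\,\psi^s(e)\ge\delta^{-s+O(\epsilon)}\ee^{cn}.
\]
The claim follows on taking $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
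Since $F_\omega\subseteq\pi_1F_\omega\times\pi_2F_\omega$, we have $\overline\dim_BF_\omega\le s_1+s_2$. Lemma~\ref{lma:lower} then forces $P(s_1+s_2)\le1$, so $s_B\le s_1+s_2$. Now apply Lemma~\ref{lma:upper} with $s=s_B$, and Lemma~\ref{lma:lower} with all rational $s<s_B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
For (1), choose one word for each distinct map $\pi_z\circ f_e$. By Proposition~\ref{prop:colour}, these words split into $\ee^{o(k)}$ families of type $(\fa,\varnothing)$. Proposition~\ref{prop:real} and \eqref{eq:sz} show that the upper limit is at most $1$ when $\alpha=s_z$. It is at least $1$ by \eqref{eq:sz}, and it is strictly decreasing in $\alpha$.

For (2), choose one word for each distinct map $f_e$. Applying Proposition~\ref{prop:colour} in both directions splits these words into $\ee^{o(k)}$ families that have type $(\fa,\fa)$ for both coordinates. In a family of type $(\R,\fa)$ for $z$, distinct words with the same $t_{\bar z}$ are $\R$-apart in direction $z$. By Proposition~\ref{prop:colour}, such a family splits into $\ee^{o(k)}$ families of type $(\fa,\R)$ for $\bar z$. Proposition~\ref{prop:real} and \eqref{eq:key} therefore give
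\begin{align*}
Q_z((\fa,\fa);\alpha,\beta)&\le Q_z((\R,\fa);\alpha,\beta)\le Q_{\bar z}((\fa,\R);\beta,\alpha)\\
&\le Q_{\bar z}(\fP;\beta,\alpha)=Q_z(\fP;\alpha,\beta).
\end{align*}
By \eqref{eq:PQ}, the pressure formed from distinct maps is at most $P(s)$ for $s\le s_1+s_2$. The reverse inequality is trivial. Both pressures are strictly decreasing and $s_B\le s_1+s_2$, so the claim follows.
\end{proof}

\subsection{Proofs for Section~\ref{sec:sponges}}

Consider a diagonal RIFS in $\R^d$. For $u\in[0,\infty)^d$, let $n_\omega(u)$ be the logarithm of the least number of axis-parallel boxes with sides $\ee^{-u_1},\dots,\ee^{-u_d}$ that cover $F_\omega$. Call the system \emph{tame} if there is a positively homogeneous function $\Phi$ such that, almost surely, $n_\omega(u)=\Phi(u)+o(|u|)$. Changing $u$ by $v$ changes $n_\omega(u)$ by $O(|v|+1)$, so $\Phi$ is then Lipschitz. As in \eqref{eq:uniform}, it follows from \eqref{eq:tempered} that
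\begin{equation}\label{eq:tame}
n_{\sigma^k\omega}(u)=\Phi(u)+o(|u|+k).
\end{equation}
Systems on the line are tame by Lemma~\ref{lma:proj}. Taking $u_1=u_2=u_3$ in the next proposition proves Theorem~\ref{thm:sponge}.

\begin{prop}
Every diagonal RIFS in the plane is tame. So is every system in $\R^3$ that satisfies the hypotheses of Theorem~\ref{thm:sponge}.
\end{prop}

\begin{proof}
We treat $d=2$ first and then $d=3$. In each case the projections to the coordinate hyperplanes are already known to be tame. So \eqref{eq:tame} holds on the boundary of $[0,\infty)^d$, with a Lipschitz homogeneous function that we call $\Phi^\partial$.

The \emph{profile} of a family $U$ is $(\log\#U,\chi(U))$, where $\chi_z(U)=-\log|r_z(e)|$ for $e\in U$. Lemma~\ref{lma:Q} applies to packings in $\R^3$ with the same proof. For $\alpha\in\R^d$, let $Q(\alpha)$ be the almost sure limit of $k^{-1}\max_U(\log\#U-\langle\alpha,\chi(U)\rangle)$, taken over families of length $k$ that are packings. Put
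\[
\mathcal C=\big\{(h,\chi)\in[0,\infty)\times\R^d:h-\langle\alpha,\chi\rangle\le Q(\alpha)\text{ for all }\alpha\big\}.
\]
This set is compact and convex, and $\log(1/a_+)\le\chi_z\le\log(1/a_-)$ on it. Almost surely it has the following two properties.
\begin{enumerate}
\item[(a)] The profile of every packing of length $k$ lies within $o(k)$ of $k\mathcal C$. If $d=2$ and $s_z<1$, the same holds for families of type $(\fa,\R)$ for $z$.
\item[(b)] For every $\epsilon>0$, all large $k$ and all $(h,\chi)\in\mathcal C$, there is a packing of length $k$ with $\log\#U\ge k(h-\epsilon)$ and $|\chi(U)-k\chi|\le\epsilon k$.
\end{enumerate}

For (a), every limit point of the normalised profiles satisfies the defining inequalities of $\mathcal C$ for rational $\alpha$, by Lemma~\ref{lma:Q}(1) and \eqref{eq:key}. By continuity it satisfies them for all $\alpha$.

For (b), consider the mean profiles per letter of all subsystems of packings. By Lemma~\ref{lma:Q}(2), the supremum of $h-\langle\alpha,\chi\rangle$ over these points is at least $Q(\alpha)$. By the separation theorem, each point of $\mathcal C$ therefore lies in their closed convex hull, or below it in the $h$ coordinate. A finite convex combination is realised by using the subsystems on consecutive time intervals of proportional lengths, with boundedly many filler letters between them. The ergodic theorem and compactness of $\mathcal C$ now give (b).

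Put $k(u,\chi)=\min_zu_z/\chi_z$, and define the homogeneous function
\[
\Phi(u)=\max_{(h,\chi)\in\mathcal C}\Big(k(u,\chi)\,h+\Phi^\partial\big(u-k(u,\chi)\chi\big)\Big).
\]
We show that $n_\omega(u)=\Phi(u)+o(|u|)$. Below, $\approx$ means equality up to $O(\epsilon|u|)+O_{\omega,\epsilon}(1)$.

For the lower bound, take a maximising $(h,\chi)$, and a packing from (b) of length $\lfloor k(u,\chi)\rfloor$. (If this length is bounded, a single word will do.) Since $u\ge k(u,\chi)\chi$, a box with sides $\ee^{-u_z}$ meets at most $\ee^{O(\epsilon|u|+1)}$ of its boxes. By \eqref{eq:tame} on the boundary, the logarithm of the covering number of each of its cylinders is $\approx\Phi^\partial(u-k(u,\chi)\chi)$. This gives the lower bound.

For the upper bound, stop each word when first $|r_z(e)|\le\ee^{-u_z}$ for some $z$. The stopped words form $(|u|+2)^{O(1)}$ families $G$. For each of them, $u-\chi(G)$ lies within $O(1)$ of a point $v$ on the boundary of $[0,\infty)^d$. We claim that the part of $F_\omega$ coded by $G$ can be covered by a number of boxes whose logarithm is at most $\approx\log\#U+\Phi^\partial(v)$, for some $U\subseteq G$ to which (a) applies.

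For $d=2$ this is Lemma~\ref{lma:cover}. For $d=3$ it follows from \eqref{eq:tame} on the boundary, provided that $G$ contains a packing with a fixed proportion of its words. Under hypothesis (1), $G$ is itself a packing. Under hypothesis (2), let $x$ be a point of the attractor. Cancelling common prefixes shows that the vectors $A_e^{-1}f_e(x)$, $e\in G$, are separated by a fixed constant. So each box of $G$ meets boundedly many others, and $G$ contains such a packing.

By (a), the profile of $U$ is $\approx(kh,k\chi)$ for some $(h,\chi)\in\mathcal C$, where $k$ is the length of its words. Hence $k\approx k(u,\chi)$ and $v\approx u-k(u,\chi)\chi$. As $\Phi^\partial$ is Lipschitz, the logarithm of the covering number is at most $\approx\Phi(u)$. Summing over the families $G$ completes the proof.
\end{proof}

\end{document}
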